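\documentclass[reprint,prl,aps,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage{mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\scri}{\mathscr{I}^{+}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\it\textbf{#1}}}
\newcommand{\thm}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{The first light from a collision of ultracompact objects\\ and the afterglow test for Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two bodies which are still ultracompact when they meet, and which obey the null energy condition, collide behind an event horizon once the column density of their shells exceeds an explicit threshold. No symmetry, perturbation theory or hoop conjecture is used. For the parameters of an isolated Planck-thin gravastar of $30\,M_\odot$, the threshold corresponds to a shell mass of $10^{-85}$ grams. The afterglow of such a collision, previously estimated at $10^{55}$ erg/sec at the source, is exactly zero at infinity. Dark mergers are therefore no evidence against these objects.
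\end{abstract}

\maketitle

\noindent{\it\textbf{I. Introduction.}} Two black holes in vacuum merge in darkness, while two stars do not. Gravastars \cite{mazur04} and firewalls \cite{almheiri13} resemble both. They contain matter that can radiate, but they hold it just outside the gravitational radius. Either the light from their collision gets out, and telescopes can tell them from black holes, or the collision creates the very horizon that a gravastar was meant to avoid. In this note we give an exact sufficient condition for the second outcome.

After GW150914 \cite{abbott16}, Abramowicz, Bulik, Ellis, Meissner and Wielgus \cite{abramowicz16} estimated that squeezing a gravastar in a merger generates the electromagnetic power
\begin{equation}
L_\gamma\approx 10^{-4}\,c^5/G\approx 10^{55}\ {\rm [erg/sec]},
\label{estimate}
\end{equation}
comparable to the power in gravitational waves. They proposed that bright afterglows would support quantum alternatives to black holes, and that consistently dark mergers would count against them. They left open how much of (\ref{estimate}) reaches infinity, remarking that a common horizon might form before contact.

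Later work suggests that such objects are easily engulfed. The calculations in \cite{carballo18,chen19,sharma26} assume spherical accretion, and the estimates in \cite{addazi19,guo22} rest on the hoop conjecture or on a spherical energy balance. They describe one object absorbing matter or waves, and their application to a realistic merger is still debated \cite{abedi26}. Exact results on two bodies cover other situations. The coalescence theorem of \cite{andersson09} starts from surfaces that are already marginally trapped, and the bubble collisions of \cite{moss94} have $O(2,1)$ symmetry.

Here we treat the collision itself, for any masses, spins, shapes and orbit. We follow the \emph{first} ray that would carry news of it to a distant observer. Ahead of this ray nothing has been disturbed by the collision, so the emission mechanism and its back-reaction need not be known. For ultracompact bodies the ray must pass through one of them, and it tolerates only a limited amount of focusing (Theorem~1). That amount falls exponentially with the rapidity of the collision, which is necessarily large (Theorem~2). Both bounds are sharp. Together they show that even a very light shell hides the collision completely (Theorem~3).

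The use of a fastest ray goes back to Penrose and Hawking \cite{penrose65,hawking73}; see also \cite{gao00}, and \cite{fewster20} for the index-form method. What is new is its application to the contact set of two timelike surfaces, and the resulting inequalities. We put $G=c=1$, use the signature $(-+++)$ and denote the metric product by a dot.

\sect{II. First light.} The metric is smooth, so shells have a finite thickness, however small. Let $B_1,B_2$ be the closed regions of spacetime occupied by the bodies, and let $C=B_1\cap B_2$ be the nonempty set of contact events. Write $J^+(C)$ and $I^+(C)$ for its causal and chronological futures. Everything produced by the collision lies in $J^+(C)$. The points of $C\setminus I^+(C)$ will be called \emph{onset events}.

Before they are disturbed, the bodies have smooth timelike surfaces. Precisely, there are smooth functions $\phi_i$ such that, outside $I^+(C)$, we have $B_i=\{\phi_i\le0\}$, and $n_i=\nabla\phi_i$ is a unit spacelike vector where $\phi_i=0$. The extrinsic curvature $K_i$ is the restriction of $\nabla\nabla\phi_i$ to that surface. Inside $I^+(C)$ the $\phi_i$ are arbitrary extensions with no physical meaning. A point where both are nonpositive lies in $I^+(C)$ or in $C$, so
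\begin{equation}
Q\equiv\{\phi_1\le0,\ \phi_2\le0\}\subset J^+(C).
\label{Q}
\end{equation}

The collision is \emph{visible} if $J^+(C)$ meets future null infinity $\scri$. We assume asymptotic flatness and predictability in the following form: $J^+(C)$ is closed in the conformally completed spacetime, and every generator of $\scri$ has early points outside it. The first property holds if the completion is globally hyperbolic and $C$ is a closed set to the future of a Cauchy surface. The second says that the collision has not been on view forever.

If the collision is visible, some generator of $\scri$ has a first point $x$ in $J^+(C)$. Since $I^+(C)$ is open, $x\notin I^+(C)$. A causal curve from $C$ to $x$ therefore avoids $I^+(C)$, and so it is a null geodesic. It reaches $\scri$, so its affine length is infinite. Thus a visible collision has a \emph{first light}: a null geodesic $\gamma(\lambda)$, $0\le\lambda<\infty$, that starts at an onset event and never enters $I^+(C)$.

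Let $k$ be its tangent, and let $e_1,e_2$ be parallel orthonormal spacelike vectors orthogonal to $k$. The tidal matrix ${\cal R}_{AB}=R_{\mu\nu\rho\sigma}e_A^\mu k^\nu e_B^\rho k^\sigma$ has trace $R_{kk}=R_{\mu\nu}k^\mu k^\nu$. Denote its trace-free (Weyl) part by ${\cal C}$, and put $\Psi(\lambda)=\int_0^\lambda{\cal C}\,\dd\lambda'$. For a symmetric matrix, $|h|^2=\tr h^2$.

\thm{Theorem 1.} {\it Let $\gamma$ be a first light starting at $q$. Then $q$ lies on both surfaces, and one of the following holds.

(a) Some null vector $l$ tangent to both surfaces at $q$ has $K_1(l,l)+K_2(l,l)\ge0$.

(b) At $q$ we have $n_1\cdot n_2=-\cosh\beta$ with $\beta>0$. The surfaces meet near $q$ in a spacelike two-surface $S$, and $\gamma$ enters one of the bodies, say $B_1$. Normalize $k\cdot n_1=-1$ at $q$, and let $H_i$ be the trace of $K_i$ on $T_qS$. Then
\begin{equation}
\liminf_{\Lambda\to\infty}\int_0^\Lambda R_{kk}\,\dd\lambda\ \le\ \theta\equiv\frac{H_2+e^{-\beta}H_1}{\sinh\beta}.
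\label{main}
\end{equation}
If $R_{kk}\ge0$ on $\gamma$, then for every $\lambda_1>0$
\begin{equation}
\int_0^{\lambda_1}\left(R_{kk}+|\Psi-\bar\Psi|^2\right)\dd\lambda\ \le\ \theta,
\label{weyl}
\end{equation}
where $\bar\Psi$ is the mean of $\Psi$ over $[0,\lambda_1]$.}

\smallskip
The number $\beta$ is the relative rapidity of the two surfaces. The theorem assumes no field equations and no compactness.

\pf By (\ref{Q}), no point of $Q$ lies in the chronological past of a point of $\gamma$. If $\phi_2(q)<0$, a short past-directed timelike curve from $q$ within $\{\phi_1\le0\}$ would lie in $Q$. This is impossible, and the same holds with the labels exchanged. Hence $\phi_1(q)=\phi_2(q)=0$.

Suppose first that the normals at $q$ are parallel. If $n_2=n_1$, a past-directed timelike vector $X$ with $n_1\cdot X<0$ points into $Q$, which is again impossible. If $n_2=-n_1$, take a past-directed timelike curve in the first surface, with initial tangent $X$ and acceleration $Y$. At $q$ we have $K_1(X,X)+n_1\cdot Y=0$, so
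\begin{equation}
\dot\phi_2=0,\qquad \ddot\phi_2=K_1(X,X)+K_2(X,X).
\end{equation}
The curve cannot enter $Q$, so $\ddot\phi_2\ge0$. Letting $X$ tend to a null vector gives (a).

Now let the normals be independent. Then $\phi_1,\phi_2$ can serve as two local coordinates, and $S=\{\phi_1=\phi_2=0\}$ is a smooth surface. Choose $y=\gamma(\lambda_0)$, $\lambda_0>0$, in a convex normal neighbourhood of $q$. Let $W(x)$ be half the signed squared geodesic interval from $x$ to $y$. Then $W$ vanishes along $\gamma$, and $\nabla W=-\lambda_0k$ at $q$. Points near $q$ with $W<0$ lie in the chronological past of $y$. Therefore $W$, restricted to $Q$, has a local minimum at $q$, and the Lagrange conditions give
\begin{equation}
k=\alpha_1n_1+\alpha_2n_2,\qquad\alpha_1,\alpha_2\ge0.
\label{lagrange}
\end{equation}
Both multipliers are positive, since $k$ is null. Label the bodies so that $\alpha_2/\alpha_1=e^\beta$ with $\beta\ge0$. From $k\cdot k=0$ we get
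\begin{equation}
n_1\cdot n_2=-\cosh\beta,\qquad k\cdot n_1=-\alpha_2\sinh\beta.
\end{equation}

If $\beta=0$, then $k$ is tangent to $S$. The function $W+\lambda_0\alpha_1(\phi_1+\phi_2)$ has a critical point at $q$ and equals $W$ on $S$, so its Hessian is nonnegative on $T_qS$. Evaluating it on $k$, and using $\nabla\nabla W(k,k)=0$, gives (a) with $l=k$.

If $\beta>0$, the normals span a timelike plane, so $S$ is spacelike near $q$. The ray enters $B_1$, and our normalization gives
\begin{equation}
k=\frac{n_2+e^{-\beta}n_1}{\sinh\beta}.
\label{k}
\end{equation}
By (\ref{lagrange}), the second fundamental form of $S$ along $k$ is $\chi=\alpha_1K_1+\alpha_2K_2$. Its trace is $\theta$.

We use two standard facts about a null geodesic normal to a spacelike surface $S$ (\cite{oneill83}, Ch.~10). Its points beyond a focal point of $S$ lie in $I^+(S)$. If it has no focal point on $(0,\Lambda]$, then
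\begin{equation}
\chi\big(V(0),V(0)\big)+\int_0^\Lambda\left(|V'|^2-V^{T}{\cal R}V\right)\dd\lambda\ge0
\end{equation}
for every piecewise smooth $V=V^Ae_A$ with $V(\Lambda)=0$, where the $e_A$ start tangent to $S$. Since $S\subset Q$, the first fact shows that $\gamma$ has no focal point. Apply the second to the columns of a matrix $A(\lambda)$ with $A(0)=1$, $A(\Lambda)=0$, and add:
\begin{equation}
\int_0^\Lambda\tr\!\left(A^T{\cal R}A-A'^{\,T}A'\right)\dd\lambda\le\theta.
\label{index}
\end{equation}

Take $A=1-\lambda/\Lambda$ and put $F(\lambda)=\int_0^\lambda R_{kk}\,\dd\lambda'$. Integration by parts yields
\begin{equation}
\int_0^\Lambda F(\lambda)\,\frac2\Lambda\left(1-\frac\lambda\Lambda\right)\dd\lambda\le\theta+\frac2\Lambda.
\end{equation}
The weight multiplying $F$ is nonnegative, has unit integral, and tends to zero on every bounded interval as $\Lambda\to\infty$. This proves (\ref{main}).

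For (\ref{weyl}), take $A=1+h$ on $[0,\lambda_1]$, where $h'=\bar\Psi-\Psi$ and $h(0)=h(\lambda_1)=0$. Beyond $\lambda_1$ take $A=(\Lambda-\lambda)/(\Lambda-\lambda_1)$. The matrix $h$ is symmetric and trace-free, so $h^2=\frac12|h|^2\,1$. On $[0,\lambda_1]$ the integrand of (\ref{index}) is therefore
\begin{equation}
R_{kk}\left(1+\tfrac12|h|^2\right)+2\,\tr(h\,{\cal C})-|h'|^2.
\end{equation}
Since ${\cal C}=-h''$, the last two terms integrate to $\int|h'|^2\dd\lambda$. The rest of the ray contributes at least $-2/(\Lambda-\lambda_1)$. Let $\Lambda\to\infty$.\eop

The bound (\ref{main}) is saturated in the thin-shell limit. Let $B_2$ be a static sphere of mass $M$ and radius $R$, and write $\epsilon=1-2M/R$. Let $B_1$ be a concentric dust shell of rest mass $m$ that lands on it with rapidity $\beta$. Then $H_2=2\sqrt\epsilon/R$ and $H_1=-H_2\cosh\beta$, so $\theta=e^{-\beta}H_2$. The Ricci integral is $2m/R^2$, and (\ref{main}) reads $m/R\le\sqrt\epsilon\,e^{-\beta}$. The junction conditions \cite{israel66} give the total mass $M'=M+m\sqrt\epsilon\cosh\beta-m^2/2R$, that is,
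\begin{equation}
1-\frac{2M'}R=\left(\sqrt\epsilon\,e^{\beta}-\frac mR\right)\left(\sqrt\epsilon\,e^{-\beta}-\frac mR\right).
\end{equation}
Whenever the inequality is strict, the impact takes place outside the final gravitational radius and is visible. In this example (\ref{main}) is exactly the criterion $R\ge2M'$ on which the hoop estimates are based.

\sect{III. Ultracompact surfaces.} A static sphere is called ultracompact if it lies inside its circular light ray. We need a version of this property that makes sense in a binary. Define the \emph{collar} of $B_i$, of height $w_i>0$, as the set of points outside $I^+(C)$ with $\phi_1\ge0$, $\phi_2\ge0$ and $\phi_i\le w_i$. We call $B_i$ \emph{ultracompact} if the following hold.

(i) Tangent light bends into the body: $K_i(l,l)<0$ for every null tangent $l$ at every onset event.

(ii) Free particles in the collar are pulled towards the body: along every unit-speed timelike geodesic there,
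\begin{equation}
\ddot\phi_i\le-g_i(\phi_i),
\label{pull}
\end{equation}
where $g_i$ is positive and continuous on $[0,w_i]$. These geodesics can be continued to the past for as long as they stay in the collar.

Condition (i) is the strict form of the property that defines the transversely trapping surfaces of \cite{yoshino17}. Condition (ii) defines an escape rapidity $\beta_i>0$ by
\begin{equation}
z_i^2\equiv\sinh^2\beta_i=2\int_0^{w_i}g_i(\phi)\,\dd\phi.
\label{z}
\end{equation}

For an isolated sphere with $R<3M$, take $\phi=(r-R)/\sqrt\epsilon$. A Schwarzschild timelike geodesic with angular momentum $j$ obeys $\ddot r=-M/r^2+j^2(r-3M)/r^4$, and for light the first term is absent. Thus (i) holds, and (\ref{pull}) holds with $g=M/(r^2\sqrt\epsilon)$ up to any radius $r_c\le3M$. This gives
\begin{equation}
1+z^2=\frac{1-2M/r_c}{\epsilon}.
\label{zschw}
\end{equation}
So $\cosh\beta_i$ is the redshift factor across the collar.

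\thm{Theorem 2.} {\it If both bodies are ultracompact, any first light is of type (b), and
\begin{equation}
\beta\ge\beta_1+\beta_2.
\label{speed}
\end{equation}}

\pf Condition (i) excludes (a). The vector $u=k+n_1$ at $q$ is unit, future timelike and orthogonal to $n_1$. By (\ref{k}), $n_2=u\sinh\beta-n_1\cosh\beta$. For $0<\eta<\beta$, let $c_\eta(s)$ be the past-directed geodesic from $q$ with initial tangent $-u\cosh\eta+n_1\sinh\eta$. Along it
\begin{equation}
\dot\phi_1(0)=\sinh\eta,\qquad\dot\phi_2(0)=\sinh(\beta-\eta),
\end{equation}
so it starts into the gap between the bodies. For $s>0$ it lies in the chronological past of $q$ and thus avoids $J^+(C)$. In particular, it is never in both bodies at once.

Suppose $\eta<\beta_1$. While $c_\eta$ rises through the collar of $B_1$, (\ref{pull}) shows that $\dot\phi_1^2+2\int_0^{\phi_1}g_1\,\dd\phi$ does not increase. Its initial value is below $z_1^2$, so $\phi_1$ cannot reach $w_1$. Once $\phi_1$ stops rising, it falls. Hence $c_\eta$ stays in the collar until it hits one of the bodies, and it does so by the time
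\begin{equation}
s=2\sinh\eta/\min g_1.
\label{time}
\end{equation}
The same argument applies with $B_2$ if $\beta-\eta<\beta_2$.

Now assume $\beta<\beta_1+\beta_2$. Every $\eta$ satisfies one of these two inequalities, so every $c_\eta$ hits a body. Let $E_i$ be the set of $\eta$ for which $B_i$ is hit first. These sets are disjoint and cover $(0,\beta)$.

Each $E_i$ is open. Just before the hit, $\phi_i(s)$ is positive and concave, so its zero is simple, and the other function is positive there. Both zeros at $s=0$ are simple too. These properties persist under small changes of $\eta$.

Each $E_i$ is nonempty. As $\eta\to0$, the time (\ref{time}) tends to zero. Meanwhile $\dot\phi_2(0)\to\sinh\beta>0$, so $\phi_2$ stays positive on a fixed interval $(0,s_0]$. Small $\eta$ therefore belong to $E_1$. Likewise, $\eta$ near $\beta$ belong to $E_2$.

This contradicts the connectedness of $(0,\beta)$.\eop

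The last step is a shooting argument in the manner of Wa\.zewski \cite{wazewski47}. It needs (ii) only along the geodesics $c_\eta$ and only for the time (\ref{time}). For the Schwarzschild values this is less than $6\sqrt3\,M$, however small $\epsilon$ is.

Two colliding surfaces can satisfy (i) and (ii) right up to contact, and (\ref{speed}) cannot be improved. To see this, take the Nariai metric $-\dd t^2+e^{2t}\dd x^2+\dd\Omega^2$. Put $Y_\pm=e^t(1\pm x)$, $b=\sqrt{1-\epsilon}$ and $\phi_{1,2}=(b-Y_\pm)/\sqrt\epsilon$. The two surfaces hover near opposite horizons in the distant past and meet at $x=0$, $e^t=b$. The Hessian of $Y_\pm$ is $-Y_\pm$ times the metric of the $(t,x)$ plane. Hence (i) holds, and (ii) holds with $g=Y_\pm/\sqrt\epsilon$ for any $w<b/\sqrt\epsilon$. As $w$ approaches this value, $\cosh\beta_i\to1/\sqrt\epsilon$. At contact $\cosh\beta=(1+b^2)/\epsilon=2/\epsilon-1$, which is the limit of $\cosh(\beta_1+\beta_2)$.

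Two more numbers describe the bodies as they meet. Let ${\cal H}\ge0$ be an upper bound for the traces of $K_1$ and $K_2$ on spacelike tangent planes at onset events. Let $\Sigma\ge0$ be a \emph{column density}, in the following sense. Every null geodesic that enters $B_i$ at an onset event, with $k\cdot n_i=-1$, accumulates
\begin{equation}
\int T_{\mu\nu}k^\mu k^\nu\,\dd\lambda\ge\Sigma,
\label{column}
\end{equation}
unless it first ends or enters $I^+(C)$. Thus $\Sigma$ refers only to matter that the collision has not yet disturbed.

\thm{Theorem 3.} {\it Assume Einstein's equations and the null energy condition. If both bodies are ultracompact and
\begin{equation}
4\pi\Sigma\left(e^{\beta_1+\beta_2}-1\right)>{\cal H},
\label{dark}
\end{equation}
then $J^+(C)$ does not meet $\scri$. The collision lies behind an event horizon, and none of the radiation it produces ever reaches infinity. Each of the conditions
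\begin{equation}
16\pi\Sigma\,z_1z_2>{\cal H},\qquad 8\pi\Sigma\,z_1z_2>a
\label{simple}
\end{equation}
is sufficient, where $a$ bounds the outward normal acceleration of the surface material at onset events.}

\pf If the collision were visible, it would have a first light. Theorems 1 and 2 would give
\begin{equation}
8\pi\Sigma\le\theta\le{\cal H}\,\frac{1+e^{-\beta}}{\sinh\beta}=\frac{2{\cal H}}{e^\beta-1}\le\frac{2{\cal H}}{e^{\beta_1+\beta_2}-1},
\label{chain}
\end{equation}
contrary to (\ref{dark}).

From $\cosh\beta_i\ge z_i$ and $\cosh\beta_1\cosh\beta_2\ge1+z_1z_2$ we get $e^{\beta_1+\beta_2}-1\ge4z_1z_2$. So the first condition in (\ref{simple}) is sufficient.

For the second, we show that ${\cal H}=2a$ is always admissible. Let $T,e_1,e_2$ be an orthonormal frame of one surface at an onset event, with $T$ timelike. An observer who moves in the surface with velocity $T$ has normal acceleration $a_T=-K(T,T)$. Let $H_T$ be the trace of $K$ on the plane of $e_1,e_2$. The sum $H_T+a_T=\tr K$ does not depend on $T$. Adding the inequalities (i) for the four vectors $T\pm e_A$ gives $H_T<2a_T$. Hence $3H_T<2\,\tr K<6a_{T'}$ for any $T$ and $T'$. Choosing $T'$ to be the velocity of the material, we get $H_T<2a$.\eop

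It remains to see how demanding (\ref{dark}) is. The next two sections evaluate it with values taken from isolated objects. These numbers are estimates for a binary, and we indicate how large a change they can tolerate.

\sect{IV. Firewalls.} We first relate $\Sigma$ to a mass. Consider a static sphere with lapse $N(r)$, mass function $\mu(r)$ and proper radial distance $s$, which obeys the null energy condition. Take an outer layer in which $\rho\ge0$, $p_r\ge0$ and $2\mu<r\le3\mu$. In this layer
\begin{equation}
\frac{\dd\ln N}{\dd\ln r}=\frac{\mu+4\pi r^3p_r}{r-2\mu}\ge1,
\end{equation}
so $r/N$ does not decrease inwards. A ray with energy $E$ and angular momentum $j$ has $r^2(\dd s/\dd\lambda)^2=E^2r^2/N^2-j^2$. If it enters with $|\dd s/\dd\lambda|=1$, then $|\dd s/\dd\lambda|\ge1$ throughout the layer, whatever the angle of incidence. The ray therefore crosses the layer. Since $T_{\mu\nu}k^\mu k^\nu\ge(\rho+p_r)(\dd s/\dd\lambda)^2$, the integral (\ref{column}) is at least $\int\rho\,\dd s$. We may take
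\begin{equation}
\Sigma=\frac{m}{4\pi R^2},
\end{equation}
where $m$ is the proper mass of the layer. For two equal bodies the first condition in (\ref{simple}) becomes
\begin{equation}
m>m_*\equiv\frac{R^2{\cal H}}{4z^2}.
\label{mstar}
\end{equation}

Following \cite{abramowicz16}, we regard a firewall as a layer of matter with $m\sim M$. Let its surface lie at a proper distance $\Delta\approx2R\sqrt\epsilon$ from the would-be horizon. Then $a\approx1/\Delta$. If the collar extends to a proper distance $L$, with $\Delta\ll L\ll R$, Eq.~(\ref{zschw}) gives $z\approx L/\Delta$. Allow the largest distortion compatible with (i), namely ${\cal H}=2a$. Then
\begin{equation}
m_*\approx\frac{R^2\Delta}{2L^2}.
\end{equation}
A layer with $m\sim M$ is hidden as soon as $L\gg\sqrt{R\Delta}$. For $M=30\,M_\odot$, $R\approx9\times10^6$ [cm] and $\Delta=\ell_P$,
\begin{equation}
\sqrt{R\Delta}\approx10^{-13}\ {\rm [cm]}.
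\end{equation}
It is enough that the attraction of each body survives in a collar somewhat thicker than an atomic nucleus. The large matter content that was expected to power the afterglow is what conceals it.

\sect{V. Gravastars.} The vacuum energy in the core has $T_{\mu\nu}k^\mu k^\nu=0$, so only the shell contributes to $\Sigma$. We take the shell, including its edges, to obey the null energy condition. On an isolated surface, the trace of $K$ on a plane moving with velocity $v$ is
\begin{equation}
H_T=\frac{2\sqrt\epsilon}{R}-\frac{3M-R}{R^2\sqrt\epsilon}\,\frac{v^2}{1-v^2},
\end{equation}
so ${\cal H}=2\sqrt\epsilon/R\approx\Delta/R^2$. With $r_c=3M$ we have $z^2\approx1/(3\epsilon)\approx4R^2/(3\Delta^2)$. For the same $M$ and $\Delta$ as before,
\begin{equation}
m_*\approx\frac{3\Delta^3}{16R^2}\approx10^{-85}\ {\rm [g]}.
\end{equation}
A Planck-thin shell with the density of the core, $2\times10^{13}$ [g/cm$^3$], has $m\approx3\times10^{-5}$ [g]. Unless the inspiral destroys (i) or (ii), or lowers $\Sigma z^2/{\cal H}$ by eighty orders of magnitude, the power (\ref{estimate}) released in the collision yields
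\begin{equation}
L_\gamma=0\quad\text{at infinity}.
\end{equation}
No echo from the merged body can escape either.

The criterion reaches well beyond Planckian distances. For a thin shell around a de Sitter core of mass $M_c$ \cite{visser04}, put $\epsilon_c=1-2M_c/R$. The surface density is $\sigma=(\sqrt{\epsilon_c}-\sqrt\epsilon)/4\pi R$, and for $R<3M$ the surface pressure $P$ satisfies $\sigma+P>0$. One crossing contributes $\sigma+(\sigma+P)v^2/(1-v^2)\ge\sigma$ to (\ref{column}), where $v$ is the velocity of $k+n$ along the shell. Since $\tanh^2\beta_i=1-3\epsilon$, condition (\ref{dark}) with $\Sigma=\sigma$ reduces to
\begin{equation}
\frac1\epsilon-\frac1{\epsilon_c}>3.
\end{equation}
If the shell carries all the mass, this is $R<8M/3$. The figure is only indicative, because at such radii tidal corrections of order unity matter.

Even a massless shell is constrained, through the Weyl term in (\ref{weyl}). If the lapse in the core is of order unity, the ray crosses it in $\lambda_1\sim R/\sqrt\epsilon$. A transverse tidal field $\delta/R^2$ there gives $|{\cal C}|\sim\epsilon\delta/R^2$. For constant ${\cal C}$ the Weyl term is $|{\cal C}|^2\lambda_1^3/12\sim\delta^2\sqrt\epsilon/R$, whereas $\theta\lesssim\epsilon^{3/2}/R$. Visibility would require $\delta\lesssim\sqrt\epsilon\sim10^{-40}$ along the first light.

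\sect{VI. Other possibilities.} The hypotheses show what remains available to a model that predicts an afterglow.

First, the bodies may cease to be ultracompact before they touch, for instance by swelling or by growing sharp edges. We have not proved that (i) and (ii) survive an inspiral, since that depends on the equation of state. Theorem~1 constrains such models as well. In particular, (a) is impossible wherever $|n_1\cdot n_2|>1$, and a visible collision must then satisfy (\ref{main}).

Second, the null energy condition may fail. It does so in Hawking evaporation, and in idealized gravastars that confine their fluid by an interface with tension but no energy. Equations (\ref{main}) and (\ref{speed}) are purely geometrical and remain valid. In any metric theory, a visible collision of ultracompact bodies requires
\begin{equation}
\liminf_{\Lambda\to\infty}\int_0^\Lambda R_{kk}\,\dd\lambda\le\frac{\cal H}{2z_1z_2}
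\label{test}
\end{equation}
along its first light. The focusing $2m/R^2$ of the shell must then be cancelled, on that same ray, down to a fraction $m_*/m$ of its value or less.

Third, predictability may fail, or signals may outrun light. Naked singularities and theories with a preferred foliation lie outside our argument.

Finally, light may be emitted outside $J^+(C)$, by ambient gas or by tides acting before contact. We place no bound on such precursors. Nor do we forbid horizonless remnants with light rings, which have been found in boson star simulations \cite{siemonsen24}. Our conditions concern the two partners at contact.

\sect{VII. Conclusions.} For bodies that are ultracompact when they meet, obey the null energy condition and satisfy (\ref{dark}), the question left open in \cite{abramowicz16} has an exact answer: nothing produced in the collision reaches infinity. A single such collision makes a black hole, even in a universe that had none before.

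This changes both halves of the afterglow test. Dark mergers do not count against such objects, because they predict darkness. An afterglow traced to the collision itself would show more than the presence of matter. Within predictable, causal physics, the objects were then not ultracompact at contact, or the net focusing along the first light obeyed (\ref{test}). For shells with $m>m_*$, the latter requires negative null energy or a departure from Einstein's equations.

\end{document}
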